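\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HG}{\mathcal{H}_\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\p}{\partial}

\begin{document}

\title[Partial data uniqueness for semilinear equations]{An elementary proof of partial data uniqueness for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Dirichlet--to--Neumann map on any open piece of the boundary determines a holomorphic nonlinearity $V(x,u)=O(u^2)$ in the equation $-\Delta u+V(x,u)=0$, in all dimensions $n\ge 2$. The required completeness of products of harmonic functions is proved from scratch, with the exponential series taking the place of analytic microlocal analysis.
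\end{abstract}

\maketitle

\section{Introduction and statement of results}

Higher order linearization, which originates in \cite{KLU} for hyperbolic equations and in \cite{FO}, \cite{LLLS} for elliptic ones, turns a nonlinear inverse problem into a question about products of solutions of a linear equation. Krupchyk and Uhlmann \cite{KU}, and independently Lassas, Liimatainen, Lin and Salo \cite{LLLS2}, used it to recover a semilinear term from measurements on an arbitrarily small part of the boundary. In both papers the main difficulty is handled by quoting a density theorem of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, whose proof adapts that of Kashiwara's watermelon theorem.

In this note we prove the theorem of \cite{KU}, density included, using only textbook facts about harmonic functions and the injectivity of the Fourier transform. Throughout, $\Omega\subset\R^n$, $n\ge2$, is open, bounded and connected, $\p\Omega$ is $C^\infty$, and $\Gamma$ is any non-empty open subset of $\p\Omega$. Fix $0<\alpha<1$. The nonlinearities are the functions $V:\overline\Omega\times\C\to\C$ such that
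\begin{itemize}
\item[(i)] $z\mapsto V(\cdot,z)$ is an entire $C^\alpha(\overline\Omega)$--valued function,
\item[(ii)] $V(\cdot,0)=\p_zV(\cdot,0)=0$.
\end{itemize}
The measurements are defined as in \cite{KU}. For $f$ small in $C^{2,\alpha}(\p\Omega)$, the problem
\begin{equation}
\label{eq_dir}
\begin{cases}
-\Delta u+V(x,u)=0 & \text{in }\Omega,\\
u=f & \text{on }\p\Omega
\end{cases}
\end{equation}
has exactly one small solution $u\in C^{2,\alpha}(\overline\Omega)$, and
\begin{equation}
\label{eq_small}
\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C\|f\|_{C^{2,\alpha}(\p\Omega)},
\end{equation}
see \cite{FO}, \cite{LLLS}. When $\supp f\subset\Gamma$, one sets $\Lambda_V^\Gamma f=\p_\nu u|_\Gamma$, with $\nu$ the exterior unit normal.

\begin{thm}[\cite{KU}, \cite{LLLS2}]
\label{thm_main}
Suppose that $V^{(1)}$ and $V^{(2)}$ satisfy (i) and (ii), and that $\Lambda^\Gamma_{V^{(1)}}f=\Lambda^\Gamma_{V^{(2)}}f$ for all sufficiently small $f\in C^{2,\alpha}(\p\Omega)$ supported in $\Gamma$. Then $V^{(1)}$ and $V^{(2)}$ coincide on $\overline\Omega\times\C$.
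\end{thm}

The linearization leads to the space of complex valued functions
\[
\HG=\{v\in C^\infty(\overline\Omega):\ \Delta v=0\text{ in }\Omega,\ \supp(v|_{\p\Omega})\subset\Gamma\}
\]
and to the following statement. For bounded $q$ it is the dual form of \cite[Theorem 1.1]{DKSU}. Our contribution is its proof in Section \ref{sec_density}.

\begin{prop}
\label{prop_density}
If $q\in L^1(\Omega)$ and $\int_\Omega qv_1v_2\,dx=0$ for all $v_1,v_2\in\HG$, then $q=0$ almost everywhere.
\end{prop}

\begin{rem}
We keep several ingredients of \cite{DKSU}: the Kelvin transform, Calder\'on's harmonic exponentials \cite{Cal} with a boundary correction, the explicit splitting of a frequency into two null vectors in a plane, and unique continuation for products of Green functions of a larger domain. The last one is part of a technique attributed there to Alessandrini, Isozaki and Uhlmann.

In \cite{DKSU} the exponentials give a bound for a Fourier--Laplace transform on an open set of large complex frequencies. This bound is transferred to the Segal--Bargmann transform, and then propagated by a subharmonic barrier argument involving the Hopf lemma and Harnack's inequality. The resulting local theorem is made global by Runge approximation on a family of smoothed subdomains.

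Our observation is that the bound along the rays $te_1+i\xi$, with $\xi$ fixed and $t\to+\infty$, is already enough. Summing it over $t,2t,3t,\dots$ with the coefficients of the exponential series produces a sharp cutoff, and Fourier uniqueness concludes. Thus the Segal--Bargmann transform and the propagation argument disappear. So do the Runge lemma and the subdomains, because we argue only once, at a point where a ball touches the support of $q$.
\end{rem}

\begin{rem}
The summation device is due to Phragm\'en \cite{Ph}. It is familiar from the theorem on bounded moments, used in proofs of Titchmarsh's convolution theorem, see \cite[Chapter VI, Section 5]{Yo}. Touching balls are customary in unique continuation. Section \ref{sec_main} is a one--parameter version of the linearization in \cite{FO}, \cite{KU}, \cite{LLLS}, with a positive harmonic test function as in \cite{LLLS2}. It needs neither induction nor differentiability of the solution with respect to the data.
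\end{rem}

We close with some related work. Theorem \ref{thm_main} has counterparts for gradient nonlinearities \cite{KU2} and for measurements at a single point \cite{ST}. The Laplace transform also plays a role in the study of the linearized local problem at an analytic potential in \cite{SU}. The density theorem has recently been extended to analytic Riemannian backgrounds in \cite{BLU}, by means of analytic WKB solutions and FBI transforms. Our argument uses the Kelvin transform and does not cover those more general settings.

\section{Proof of Theorem \ref{thm_main}}
\label{sec_main}

In this section $\|\cdot\|$ is the supremum norm on $\overline\Omega$, and all $O$--terms are uniform in $x$. The maximum principle \cite[Theorem 3.7]{GT} gives
\begin{equation}
\label{eq_max}
\|w\|\le C\|\Delta w\|\quad\text{for } w\in C^2(\overline\Omega),\ w|_{\p\Omega}=0.
\end{equation}

Suppose that $V^{(1)}\ne V^{(2)}$, and let $a(x)z^m$ be the first non-zero term in the Taylor series of $V^{(1)}-V^{(2)}$ at $z=0$. By (i) and (ii), $a$ is continuous on $\overline\Omega$, $m\ge2$, and for $|z|,|z'|\le1$,
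\begin{gather}
\label{eq_taylor}
(V^{(1)}-V^{(2)})(x,z)=a(x)z^m+O(|z|^{m+1}),\\
\label{eq_lip}
|V^{(j)}(x,z)-V^{(j)}(x,z')|\le C(|z|+|z'|)|z-z'|,\quad j=1,2.
\end{gather}

Fix $v\in\HG$. For small $\varepsilon>0$, let $u_j$ be the small solution of \eqref{eq_dir} with $V=V^{(j)}$ and $f=\varepsilon v|_{\p\Omega}$. By \eqref{eq_small}, $u_j=O(\varepsilon)$. Hence $\Delta(u_j-\varepsilon v)=V^{(j)}(x,u_j)=O(\varepsilon^2)$, and \eqref{eq_max} shows that $u_j=\varepsilon v+O(\varepsilon^2)$. The difference $w=u_1-u_2$ vanishes on $\p\Omega$, and by \eqref{eq_taylor} and \eqref{eq_lip},
\begin{align*}
\Delta w&=(V^{(1)}-V^{(2)})(x,u_1)+V^{(2)}(x,u_1)-V^{(2)}(x,u_2)\\
&=\varepsilon^m av^m+O(\varepsilon^{m+1})+O(\varepsilon\|w\|).
\end{align*}
Now \eqref{eq_max} gives $\|w\|\le C\varepsilon^m+C\varepsilon\|w\|$. Therefore $\|w\|=O(\varepsilon^m)$, and
\begin{equation}
\label{eq_w}
\Delta w=\varepsilon^m av^m+O(\varepsilon^{m+1}).
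\end{equation}

Choose $v_0\in\HG$ whose boundary values are non-negative and not identically zero. As $\Omega$ is connected, $v_0>0$ in $\Omega$ by the strong maximum principle. We have $\p_\nu w=0$ on $\Gamma$ by hypothesis, and $v_0=0$ on $\p\Omega\setminus\Gamma$, so that Green's formula yields
\[
\int_\Omega v_0\Delta w\,dx=\int_{\p\Omega}v_0\,\p_\nu w\,dS=0.
\]
Inserting \eqref{eq_w}, dividing by $\varepsilon^m$ and letting $\varepsilon\to0$, we find that
\[
\int_\Omega av_0v^m\,dx=0\quad\text{for all }v\in\HG.
\]
Take $v=v_0+s_1v_1+s_2v_2$ with $v_1,v_2\in\HG$. The left hand side is a polynomial in $s_1,s_2$, and its coefficient of $s_1s_2$ gives
\[
m(m-1)\int_\Omega av_0^{m-1}v_1v_2\,dx=0.
\]
By Proposition \ref{prop_density}, $av_0^{m-1}=0$. Thus $a\equiv0$, contrary to its definition. \qed

\section{Proof of Proposition \ref{prop_density}}
\label{sec_density}

Extend $q$ by zero to $\R^n$, and let $K\subset\overline\Omega$ be its essential support. We suppose that $q\neq0$, so that $K$ meets $\Omega$, and derive a contradiction.

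\subsection*{Step 1. Moving the sources up to $K$}
Write $\p\Omega$ as a graph near a point of $\Gamma$, and push the graph outward by a small smooth bump. This gives a bounded connected open set $D\supset\Omega$ with smooth boundary, such that $D\setminus\overline\Omega\ne\emptyset$ and $\p\Omega\setminus\p D$ lies in a compact subset of $\Gamma$. Let $U$ be a connected component of $D\setminus K$ which meets $D\setminus\overline\Omega$. We claim that
\begin{equation}
\label{eq_orth}
\int_K qv_+v_-\,dx=0\quad\text{if}\quad v_\pm\in C^\infty(\overline D),\ \ v_\pm|_{\p D}=0,\ \ \Delta v_\pm\in C_0^\infty(U).
\end{equation}

To see this, let $G$ be the Dirichlet Green function of $-\Delta$ in $D$. It is continuous on $K\times U$ and harmonic there in the second variable. Hence
\[
F(y,z)=\int_K q(x)G(x,y)G(x,z)\,dx,\quad y,z\in U,
\]
is harmonic in $y$ and in $z$. For $y\in U\setminus\overline\Omega$ we have $G(\cdot,y)|_{\overline\Omega}\in\HG$. By hypothesis, $F(y,z)$ therefore vanishes when $y$ and $z$ belong to the non-empty open set $U\setminus\overline\Omega$. Since $U$ is connected, analytic continuation in $y$ and then in $z$ gives $F=0$ on $U\times U$. Finally, $v_\pm(x)=-\int_UG(x,y)\Delta v_\pm(y)\,dy$, so by Fubini's theorem the integral in \eqref{eq_orth} equals
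\[
\int_U\int_UF(y,z)\,\Delta v_+(y)\,\Delta v_-(z)\,dy\,dz=0.
\]

\subsection*{Step 2. Choice of the origin}
Since $D$ is connected and $U\ne D$, there is a point $p\in D\cap\p U$. As $U$ is a component of $D\setminus K$, we have $p\in K$. Any $y_0\in U$ close enough to $p$ then satisfies
\[
0<\dist(y_0,K)<\dist(y_0,\p D).
\]
Property \eqref{eq_orth} is preserved by translations, rotations and dilations. We may thus assume that $y_0=0$ and that $e_1=(1,0,\dots,0)$ is a point of $K$ nearest to $0$. Then, for some $0<\delta<1/4$,
\begin{equation}
\label{eq_geom}
0\in U,\qquad e_1\in K,\qquad \frac1{|x|}\le1\ \text{ on }K,\qquad \frac1{|x|}\le1-4\delta\ \text{ on }\p D.
\end{equation}

\subsection*{Step 3. Inverted exponentials}
Fix $\xi\in\R^n$. Since $n\geq 2$, we can write $\xi=\xi_1e_1+\sigma\omega$, where $\sigma\in\R$ and $\omega$ is a unit vector orthogonal to $e_1$. For $t>0$, set
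\[
\zeta_\pm=\tfrac12(t\pm\sigma+i\xi_1)(e_1\pm i\omega).
\]
Then
\[
\zeta_\pm\cdot\zeta_\pm=0,\qquad \zeta_++\zeta_-=te_1+i\xi,\qquad |2\operatorname{Re}\zeta_\pm-te_1|=|\xi|.
\]
Let $x^*=x/|x|^2$. The functions
\[
E_\pm(x)=|x|^{2-n}e^{\zeta_\pm\cdot x^*}
\]
are the Kelvin transforms of the harmonic functions $e^{\zeta_\pm\cdot x}$, and so are harmonic in $\R^n\setminus\{0\}$. They satisfy
\[
|E_\pm(x)|\le e^{|\xi|/2}e^{t/(2|x|)}\quad\text{for }|x|\ge1.
\]
Let $h_\pm\in C^\infty(\overline D)$ be harmonic in $D$ and equal to $E_\pm$ on $\p D$. By \eqref{eq_geom} and the maximum principle,
\begin{equation}
\label{eq_bounds}
|E_\pm|\le e^{|\xi|/2}e^{t/2},\qquad |h_\pm|\le e^{|\xi|/2}e^{t/2-2\delta t}\qquad\text{on }K.
\end{equation}

Pick $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. The functions $v_\pm=(1-\chi)E_\pm-h_\pm$ meet the conditions in \eqref{eq_orth} and agree with $E_\pm-h_\pm$ on $K$. Hence, by \eqref{eq_bounds},
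\[
\Big|\int_KqE_+E_-\,dx\Big|=\Big|\int_Kq\,(E_+h_-+h_+E_--h_+h_-)\,dx\Big|\le C_\xi e^{(1-2\delta)t},
\]
where $C_\xi=3e^{|\xi|}\|q\|_{L^1}$. Put
\[
g(x)=q(x)|x|^{4-2n}e^{i\xi\cdot x^*},\qquad \varphi(x)=\frac{x_1}{|x|^2}-(1-\delta).
\]
Then $g\in L^1(K)$ does not depend on $t$, and the last estimate, multiplied by $e^{-(1-\delta)t}$, reads
\begin{equation}
\label{eq_decay}
\Big|\int_Kg\,e^{t\varphi}\,dx\Big|\le C_\xi e^{-\delta t}\quad\text{for all }t>0.
\end{equation}

\subsection*{Step 4. Summation}
For fixed $t>0$, the series
\[
1-\exp(-e^{t\varphi})=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}e^{kt\varphi}
\]
converges uniformly on $K$. Applying \eqref{eq_decay} with $kt$ in place of $t$, we obtain
\begin{equation}
\label{eq_sum}
\Big|\int_Kg\,\big(1-\exp(-e^{t\varphi})\big)\,dx\Big|\le C_\xi\sum_{k=1}^\infty\frac{e^{-k\delta t}}{k!}\le 2C_\xi e^{-\delta t}.
\end{equation}
The set where $\varphi>0$ is the open ball
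\[
B=\{x\in\R^n:\ x_1>(1-\delta)|x|^2\},
\]
which contains $e_1$ and does not depend on $\xi$. As $\varphi$ is real, $1-\exp(-e^{t\varphi})$ lies between $0$ and $1$. When $t\to\infty$, it tends to $1$ in $B$ and to $0$ outside $\overline B$. Since $\p B$ has measure zero, dominated convergence in \eqref{eq_sum} gives $\int_Bg\,dx=0$. After the substitution $x=y^*$, $dx=|y|^{-2n}dy$, this becomes
\[
\int_{\{y_1>1-\delta\}}q(y^*)\,|y|^{-4}\,e^{i\xi\cdot y}\,dy=0.
\]
Here $\xi\in\R^n$ is arbitrary, and the Fourier transform is injective on $L^1(\R^n)$. Therefore $q=0$ almost everywhere in $B$. This contradicts $e_1\in K$ and proves Proposition \ref{prop_density}. \qed

\begin{thebibliography}{99}

\bibitem{BLU} L. Busch, T. Liimatainen, G. Uhlmann, \emph{Density of products of solutions and the linearized Calder\'on problem in an analytic background}, preprint (2026), arXiv:2610.19288.

\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

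\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand, G. Uhlmann, \emph{On the linearized local Calder\'on problem}, Math. Res. Lett. \textbf{16} (2009), 955--970.

\bibitem{FO} A. Feizmohammadi, L. Oksanen, \emph{An inverse problem for a semi-linear elliptic equation in Riemannian geometries}, J. Differential Equations \textbf{269} (2020), 4683--4719.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{KU} K. Krupchyk, G. Uhlmann, \emph{A remark on partial data inverse problems for semilinear elliptic equations}, Proc. Amer. Math. Soc. \textbf{148} (2020), 681--685.

\bibitem{KU2} K. Krupchyk, G. Uhlmann, \emph{Partial data inverse problems for semilinear elliptic equations with gradient nonlinearities}, Math. Res. Lett. \textbf{27} (2020), 1801--1824.

\bibitem{KLU} Y. Kurylev, M. Lassas, G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.

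\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl. \textbf{145} (2021), 44--82.

\bibitem{LLLS2} M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, \emph{Partial data inverse problems and simultaneous recovery of boundary and coefficients for semilinear elliptic equations}, Rev. Mat. Iberoam. \textbf{37} (2021), 1553--1580.

\bibitem{Ph} E. Phragm\'en, \emph{Sur une extension d'un th\'eor\`eme classique de la th\'eorie des fonctions}, Acta Math. \textbf{28} (1904), 351--368.

\bibitem{ST} M. Salo, L. Tzou, \emph{Inverse problems for semilinear elliptic PDE with measurements at a single point}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2023--2030.

\bibitem{SU} J. Sj\"ostrand, G. Uhlmann, \emph{Local analytic regularity in the linearized Calder\'on problem}, Anal. PDE \textbf{9} (2016), 515--544.

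\bibitem{Yo} K. Yosida, \emph{Functional analysis}, sixth edition, Springer, Berlin, 1980.

\end{thebibliography}

\end{document}
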